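\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Singular C-S model in arbitrary dimension]{Asymptotic behavior and cluster predictability for the singular C-S model in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{abstract}
We consider $N$ Cucker-Smale (C-S) particles in $\bbr^d$ with the singular short range weight $r^{-\beta}$, $\beta>1$. For all non-collisional data, each relative distance converges, grows like $t^{1/\beta}$, or grows linearly. Suppose that $d=1$, or that $1<\beta<\beta_*$, where $\beta_*=\beta_*(N,d)>2$. We prove that clusters which separate at the intermediate rate converge, after rescaling, to a single central configuration, and that the data producing this rate form a closed set of Hausdorff codimension exactly one. For all other data, an explicit test identifies the final clusters in finite time. Finally, for every $\beta>1$ and $d\ge2$, we show that the critical coupling strength known on the real line does not exist in general: on an open set of data, the number of clusters can take arbitrarily prescribed values at finitely many given coupling strengths.
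\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

When the agents of a swarm communicate weakly over long distances, the swarm may break into several flocks. One would then like to know which flocks appear, how they move apart, and how the outcome depends on the strength of the interaction. A standard setting for these questions is the model of Cucker and Smale \cite{C-S},
\begin{equation}\label{A1}
\left\{\begin{aligned}
&\dot x_i=v_i,\qquad x_i,v_i\in\bbr^d,\quad i=1,\dots,N,\\
&\dot v_i=\frac{\kappa}{N}\sum_{j\ne i}\psi(|x_i-x_j|)(v_j-v_i),
\end{aligned}\right.
\end{equation}
with $N\ge2$ and coupling strength $\kappa>0$. Throughout the paper,
\begin{equation}\label{A2}
\psi(r)=r^{-\beta},\qquad \beta>1,\qquad p:=\frac1\beta .
\end{equation}
Carrillo, Choi, Mucha and Peszek \cite{C-C-M-P} proved that this weight prevents collisions in finite time.

On the real line, \eqref{A1} can be integrated once. For regular weights, this reduction was used in \cite{H-P-Z,H-K-P-Z} to read off the final clusters from the initial data. Zhang and Zhu \cite{Z-Z} treated the singular weight. They proved that every relative distance has a limit in $(0,\infty]$, gave an algorithm for the clusters and their velocities, and found a critical value $\kappa_c$ such that a single cluster forms exactly when $\kappa>\kappa_c$. They left the higher dimensional model open, since the reduction is not available there.

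The results known to us for $d\ge2$ are conditional. There are sufficient conditions for mono-cluster flocking \cite{H-L} and, for regular weights, for bi-cluster flocking \cite{C-H-H-J-K} and for the failure of flocking \cite{H-K-Z}. Byeon \cite{B} obtained a uniform-in-time lower bound on the distances for flocking solutions, and \cite{J-K-L-S} gives conditions for collision avoidance and flocking on digraphs. Even on the line, \cite{Z-Z} does not say how fast two clusters with the same asymptotic velocity separate. This leads to three questions.
\begin{itemize}
\item (Q1) For arbitrary data in $\bbr^d$, at which rates and with which shapes can clusters move apart?
\item (Q2) Is the cluster formation stable under perturbation, and can it be predicted in finite time, at least for almost all data?
\item (Q3) Is there still a critical coupling strength when $d\ge2$?
\end{itemize}

Our results come in three parts. First, for all $\beta>1$ and $d\ge1$, every relative distance is of exact order $1$, $t^{1/\beta}$ or $t$ (Theorem \ref{T3.1}). We call a solution parabolic if the intermediate order occurs. There is an exponent $\beta_*=\beta_*(N,d)>2$ with the following property. If
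\begin{equation}\label{A3}
1<\beta<\beta_*\qquad\text{or}\qquad d=1,
\end{equation}
then the clusters sharing an asymptotic velocity expand self-similarly, and their rescaled positions converge to one central configuration (Theorem \ref{T4.1}). In particular, this holds for $1<\beta\le2$ and all $N$ and $d$. Second, under \eqref{A3}, the parabolic data form a closed set of Hausdorff dimension exactly $2Nd-1$. On its complement, which is open, dense and of full measure, the clusters are locally constant and are identified in finite time by an explicit test (Theorem \ref{T5.1}). This is our extension of the predictability theorem \cite[Theorem 4.2]{Z-Z} to $\bbr^d$. Third, the answer to (Q3) is negative for every $\beta>1$ and $d\ge2$. Given $\kappa_1<\dots<\kappa_J$ and any positive integers $n_1,\dots,n_J$, there are $N$ and an open set of data that produce exactly $n_j$ clusters at $\kappa=\kappa_j$, for each $j$ (Theorem \ref{T6.1}).

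We do not know whether \eqref{A3} can be removed. What remains open is the case in which $d\ge2$, $\beta\ge\beta_*$, and three or more clusters have the same asymptotic velocity.

The picture, and the words ``parabolic'' and ``central configuration'', are borrowed from the Newtonian $n$-body problem, where the intermediate order is $t^{2/3}$; see \cite{Ch,M-S}, and \cite{W-Y} for the convergence of parabolic motions. In place of the first order reduction we use three known ideas: the integrability of interactions in symmetric consensus systems \cite{H-T}, the functional $\sum|x_i-tv_i|^2$ from the theory of hard spheres \cite{I}, and the {\L}ojasiewicz method for damped systems \cite{H-J}.

The paper proceeds as follows. Section \ref{sec:2} contains the basic estimates and definitions. Section \ref{sec:3} determines the growth rates, and Section \ref{sec:4} the limiting shapes. Section \ref{sec:5} treats predictability. Section \ref{sec:6} shows how higher dimensions differ from the line, and Section \ref{sec:7} is a summary. One change of variables is computed in the appendix.

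\section{Preliminary}\label{sec:2}

\subsection{The weighted model and notations}
A cluster acts like one heavy particle, so we allow masses $m_i>0$ with $\sum_im_i=1$:
\begin{equation}\label{B1}
\dot x_i=v_i,\qquad \dot v_i=\kappa\sum_{j\ne i}m_j\psi(r_{ij})(v_j-v_i).
\end{equation}
Here $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$ and $r_{ij}=|x_{ij}|$. System \eqref{A1} is the case $m_i=1/N$. Initial data always belong to
\[
\cO=\{(X,V)\in\bbr^{2Nd}:\ x_i\ne x_j\text{ for }i\ne j\}.
\]
We put $\Psi(r)=\int_r^\infty\psi=r^{1-\beta}/(\beta-1)$ and $\Psi(0)=\infty$.

For a set $S$ of particles, $M_S$ is its mass, $\bar x_S$ and $\bar v_S$ are its mass-weighted mean position and velocity, and $D^x_S$, $D^v_S$ are its position and velocity diameters. The subscript is omitted for the whole ensemble. On $(\bbr^d)^S$ we use the scalar product $\langle X,V\rangle=\sum_{i\in S}m_ix_i\cdot v_i$, its norm $\|\cdot\|$, and the symmetric operator
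\[
(L_S(X)V)_i=\kappa\sum_{j\in S\setminus\{i\}}m_j\psi(r_{ij})v_{ij}.
\]
Since $\langle L_SV,V\rangle=\kappa\sum_{i<j}m_im_j\psi(r_{ij})|v_{ij}|^2$, we have $L_S\ge0$ and
\begin{equation}\label{B2}
\langle L_SV,V\rangle\ge\kappa M_S\psi(D^x_S)\|V\|^2\qquad\text{if }\bar v_S=0,\ |S|\ge2.
\end{equation}
For $i\in S$ we write $\dot v_i=-(L_SV)_i+f_i$, where $f_i$ is the acceleration caused by the particles outside $S$, and we set $D^f_S=\max_{i,j\in S}|f_i-f_j|$. Unless stated otherwise, the positive constants $c$ and $C$ may depend on the solution.

\subsection{Basic estimates}
Parts (i) and (ii) of the next lemma are standard. Part (iii) is a version, with forcing, of an estimate of Hendrickx and Tsitsiklis \cite{H-T}.

\begin{lemma}\label{L2.1}
As long as there is no collision, the following hold for every set $S$.
\begin{enumerate}[(i)]
\item For each unit vector $e$, $\frac{d}{dt}\max_{i\in S}v_i\cdot e\le\max_{i\in S}|f_i|$ almost everywhere. In particular, the convex hull of all the velocities does not grow.
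\item If $|S|\ge2$, then almost everywhere
\[
|\dot D^x_S|\le D^v_S,\qquad \dot D^v_S\le-\kappa M_S\psi(D^x_S)D^v_S+D^f_S.
\]
\item There is $C_1$, depending only on $d$ and the masses, such that
\[
\kappa\int_s^t\psi(r_{ij})|v_{ij}|\le C_1\Big(D^v_S(s)+\int_s^tD^f_S\Big),\qquad i\ne j\in S,\quad s<t.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ maximizes $v_i\cdot e$ in $S$, then $(L_SV)_i\cdot e\ge0$. This gives (i).

For (ii), let $|v_{ij}|=D^v_S>0$ and $e=v_{ij}/|v_{ij}|$. For $k\in S$, the numbers $v_{ik}\cdot e$ and $v_{kj}\cdot e$ are nonnegative and add up to $D^v_S$. Hence $e\cdot((L_SV)_i-(L_SV)_j)\ge\kappa M_S\psi(D^x_S)D^v_S$. The case $D^v_S=0$ and the bound on $\dot D^x_S$ are immediate.

For (iii), let $u_i$ be a fixed coordinate of $v_i$. With all indices in $S$, set
\[
\Phi=\sum_{i<j}m_im_j|u_i-u_j|,\qquad \sigma_i=\sum_km_k\operatorname{sgn}(u_i-u_k).
\]
Almost everywhere,
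\[
\dot\Phi=\sum_im_i\sigma_i\dot u_i\le-\kappa\sum_{i<j}m_im_j\psi(r_{ij})(\sigma_i-\sigma_j)(u_i-u_j)+D^f_S.
\]
If $u_i>u_j$, then $\sigma_i-\sigma_j\ge m_i+m_j$. We integrate, use $0\le\Phi\le D^v_S$, and sum over the coordinates.
\end{proof}

\begin{lemma}\label{L2.2}
Every solution is global and satisfies
\begin{equation}\label{B3}
|\Psi(r_{ij}(t))-\Psi(r_{ij}(0))|\le C_1D^v(0)/\kappa,\qquad t\ge0,\quad i\ne j.
\end{equation}
The limits $v_i^\infty=\lim_{t\to\infty}v_i$ exist. For $i\ne j$, either $r_{ij}\to\infty$, or $x_{ij}$ has a limit $x_{ij}^\infty\ne0$ and $v_i^\infty=v_j^\infty$.
\end{lemma}
\begin{proof}
We have $|\frac d{dt}\Psi(r_{ij})|\le\psi(r_{ij})|v_{ij}|$. So Lemma \ref{L2.1}(iii) for the whole ensemble gives \eqref{B3}. The distances are therefore bounded below, and the solution is global. The same estimate shows that $v_i$ and $\Psi(r_{ij})$ have finite total variation, so they converge. If $\Psi(r_{ij})\to0$, then $r_{ij}\to\infty$. Otherwise $\psi(r_{ij})\ge c$, and $v_{ij}$ is integrable.
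\end{proof}

\subsection{Preliminary concepts}
\begin{definition}\label{D2.1}
Consider a solution of \eqref{B1}.
\begin{enumerate}[(i)]
\item Particles $i$ and $j$ belong to the same \emph{cluster} if $r_{ij}$ is bounded, as in \cite{H-K-P-Z,Z-Z}. The number of clusters is $N_c$.
\item They belong to the same \emph{family} if $v_i^\infty=v_j^\infty$. Thus a family is a union of clusters.
\item The solution is \emph{parabolic} if some family contains at least two clusters. We denote by $\cP\subset\cO$ the set of initial data of parabolic solutions.
\end{enumerate}
\end{definition}

The letters $a,b$ will denote clusters and $G,H$ families.

\begin{definition}\label{D2.2}
Distinct points $A_a\in\bbr^d$, indexed by the clusters of a family $G$, form a \emph{central configuration} if
\begin{equation}\label{B4}
\kappa\sum_{b\subset G,\ b\ne a}M_b\frac{A_a-A_b}{|A_a-A_b|^\beta}=(1-p)A_a\qquad\text{for all }a\subset G.
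\end{equation}
\end{definition}

\section{Growth of the relative distances}\label{sec:3}

In this section $\beta>1$ and $d\ge1$ are arbitrary. We fix a solution and a family $G$ with at least two particles, and define
\[
h(t)=\sup_{s\ge t}\Big(D^v_G(s)+\frac{D^x_G(s)}s\Big).
\]
This function is nonincreasing and tends to zero. We will show that $h=O(t^{p-1})$.

\subsection{Estimates inside a family}
There is $t_*\ge1$ such that, for $t\ge t_*$, every particle outside $G$ is at distance at least $ct$ from the convex hull of the positions in $G$. By the mean value theorem,
\[
D^f_G\le C\big(t^{-\beta}D^v_G+t^{-\beta-1}D^x_G\big)\le Ct^{-\beta}h.
\]
Hence Lemma \ref{L2.1}(iii) gives, for $i\ne j\in G$ and $t\ge t_*$,
\[
\kappa\int_t^\infty\psi(r_{ij})|v_{ij}|\le C_1D^v_G(t)+Ct^{1-\beta}h(t).
\]
Across clusters $\Psi(r_{ij})\to0$, while inside a cluster $\psi(r_{ij})\ge c$. Therefore
\begin{align}
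\kappa\Psi(r_{ij})&\le C_1D^v_G+Ct^{1-\beta}h\le Ch&&\text{for $i,j$ in different clusters of $G$},\label{C1}\\
|x_{ij}-x_{ij}^\infty|&\le Ch&&\text{for $i,j$ in one cluster of $G$}.\label{C2}
\end{align}

We now subtract the limiting shapes of the clusters. For $i\in a\subset G$ let $\xi_i^\infty=\lim(x_i-\bar x_a)$, and put
\[
\tilde x_i=x_i-\bar x_G-\xi_i^\infty,\qquad \tilde v_i=v_i-\bar v_G,\qquad Q=\|\tilde X-t\tilde V\|^2.
\]
With $L=L_G(X)$, we have $\frac d{dt}\tilde X=\tilde V$ and $\frac d{dt}\tilde V=-L\tilde V+O(t^{-\beta}h)$. Since $L\ge0$,
\begin{equation}\label{C3}
\begin{aligned}
\dot Q&\le2t\langle L\tilde X,\tilde V\rangle-2t^2\langle L\tilde V,\tilde V\rangle+Ct^{1-\beta}h\sqrt Q\\
&\le g+Ct^{1-\beta}h\sqrt Q,\qquad g:=\tfrac12\langle L\tilde X,\tilde X\rangle.
\end{aligned}
\end{equation}
By \eqref{C2} and the lower bound on the distances,
\begin{equation}\label{C4}
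g\le Ch^2+C\,{\sum}'r_{ij}^{2-\beta},
\end{equation}
where $\sum'$ runs over the pairs lying in different clusters of $G$. Integration of \eqref{C3} gives
\begin{equation}\label{C5}
\sqrt{Q(t)}\le\Big(Q(t_0)+\int_{t_0}^tg\Big)^{1/2}+C\int_{t_0}^ts^{1-\beta}h(s)\,ds,\qquad t\ge t_0\ge t_*.
\end{equation}
Conversely, $Q$ controls $h$. Indeed, $\tilde X/t\to0$ and $\frac d{dt}(\tilde X/t)=-(\tilde X-t\tilde V)/t^2$, so
\begin{equation}\label{C6}
\frac{\|\tilde X(t)\|}t\le\int_t^\infty\frac{\sqrt{Q(s)}}{s^2}\,ds,\qquad \|\tilde V\|\le\frac{\|\tilde X\|+\sqrt Q}t.
\end{equation}

\begin{lemma}\label{L3.1}
We have $h=O(t^{p-1})$ as $t\to\infty$.
\end{lemma}
\begin{proof}
$\bullet$ (Step 1) Let $\gamma=(1-p)/2$, so that $\gamma\le\min\{\frac12,\frac{\beta-1}2\}$. Since $h$ is bounded and $c\le r_{ij}\le Ct$, estimate \eqref{C4} gives $g\le Ct^{\max\{2-\beta,0\}}$. Then \eqref{C5} gives $\sqrt Q=O(t^{1-\gamma})$, and \eqref{C6} gives $h=O(t^{-\gamma})$.

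\medskip
\noindent$\bullet$ (Step 2) For $0<\eta\le1$ and $t_0\ge t_*$, set
\[
\rho(t)=t^{p-1}+\eta t^{-\gamma},\qquad B=\sup_{t\ge t_0}\frac{h(t)}{\rho(t)}.
\]
By Step 1, $B$ is finite. In this step, $C$ is independent of $\eta$ and $t_0$. We claim that
\begin{equation}\label{C7}
g\le C(1+B)\,t\rho^2,\qquad t\ge t_0.
\end{equation}
First, $h^2\le CB\rho\le CBt\rho^2$, because $t\rho\ge t^p\ge1$. If $\beta<2$, then
\[
r_{ij}^{2-\beta}\le(Bt\rho)^{2-\beta}\le(1+B)(t\rho)^2(t\rho)^{-\beta}\le(1+B)t\rho^2.
\]
If $\beta\ge2$, put $\theta=\frac{\beta-2}{\beta-1}\in[0,1)$. For the pairs in $\sum'$, estimate \eqref{C1} gives
\[
r_{ij}^{2-\beta}\le(CB\rho)^\theta\le C(1+B)\rho^2\rho^{-\beta/(\beta-1)}\le C(1+B)t\rho^2.
\]
This proves \eqref{C7}.

The function $t^{1-p}\rho$ is nondecreasing and $t^\gamma\rho$ is nonincreasing. Hence
\[
\int_{t_0}^ts\rho^2\,ds\le Ct^2\rho(t)^2,\qquad\int_{t_0}^t\rho\,ds\le Ct\rho(t),\qquad\int_t^\infty\frac\rho s\,ds\le C\rho(t).
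\]
By \eqref{C5} and \eqref{C7}, we obtain $\sqrt Q\le CB't\rho$ for $t\ge t_0$, where
\[
B'=\sqrt{Q(t_0)}+\sqrt{1+B}+t_0^{1-\beta}B.
\]
Since $D^x_G\le C\|\tilde X\|+C$ and $\rho\ge1/t$, estimate \eqref{C6} now gives $B\le CB'$. Fix $t_0$ so large that $Ct_0^{1-\beta}\le\frac12$. Then $B$ is bounded independently of $\eta$, and we let $\eta\to0$.
\end{proof}

To pass the exponent $\beta=2$ in Section \ref{sec:4}, we need a constant that does not depend on the solution.

\begin{lemma}\label{L3.2}
Let $\kappa=1$ and $2\le\beta\le3$. Then $\limsup_{t\to\infty}t^{-p}D^x_G\le C_0$, where $C_0$ depends only on $d$ and the masses.
\end{lemma}
\begin{proof}
Let $B=\limsup t^{1-p}h<\infty$, and let $C_0$ denote constants of the stated kind. Lemma \ref{L3.1} gives $\sqrt Q=O(t^p)$. Thus $h^2$ and $t^{1-\beta}h\sqrt Q$ are both $o(t^{2p-1})$. For a pair in different clusters, $|\tilde x_i-\tilde x_j|/r_{ij}\to1$. Moreover, \eqref{C1} and $(p-1)\theta=2p-1$ give $r_{ij}^{2-\beta}\le C_0(1+B)t^{2p-1}$ for large $t$. So \eqref{C3} yields $\limsup t^{-2p}Q\le C_0(1+B)$. By \eqref{C6}, $B\le C_0\sqrt{1+B}$. This bounds $B$, and $D^x_G\le th$.
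\end{proof}

\subsection{Conclusion}
\begin{theorem}\label{T3.1}
Let $\beta>1$ and $d\ge1$. For every solution of \eqref{B1} and all $i\ne j$, exactly one of the following holds as $t\to\infty$.
\begin{enumerate}
\item The particles are in one cluster, and $x_{ij}\to x_{ij}^\infty\ne0$.
\item They are in different clusters of one family $G$, and
\[
ct^{p}\le r_{ij}\le Ct^{p},\qquad ct^{p-1}\le D^v_G\le Ct^{p-1}.
\]
\item They are in different families, and $x_{ij}/t\to v_i^\infty-v_j^\infty\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{L2.2}, only (2) needs an argument. The upper bounds are Lemma \ref{L3.1}. Note that $p(1-\beta)=p-1$. Thus \eqref{C1} gives $r_{ij}\ge ct^p$. Together with $r_{ij}\le Ct^p$, it also gives $ct^{p-1}\le C_1D^v_G+Ct^{p-\beta}$, which is the remaining bound.
\end{proof}

\section{Self-similar expansion}\label{sec:4}

\subsection{The rescaled system}
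A \emph{type} is a partition of the particles into sets $G$, together with a partition of each $G$ into sets $a$. The families and clusters of a solution define its type. For a fixed type and $i\in a\subset G$, we write
\begin{equation}\label{D1}
x_i=t\chi_G+t^py_a+\xi_i,\qquad v_i=u_G+t^{p-1}q_a+t^{-1}w_i,
\end{equation}
under the constraints
\[
\sum_{a\subset G}M_ay_a=\sum_{a\subset G}M_aq_a=0,\qquad\sum_{i\in a}m_i\xi_i=\sum_{i\in a}m_iw_i=0.
\]
For each $t>0$, this is a linear change of coordinates. The slow variables $\zeta=(\chi,u,y,q,\xi)$ lie in a vector space $E$. Let $\Omega\subset E$ be the open set where the $\chi_G$ are distinct, the $y_a$ are distinct within each $G$, and the $\xi_i$ are distinct within each $a$. Put $\mathcal L(\xi)=\bigoplus_aL_a(\xi)$ and
\[
(L(y)q)_a=\kappa\sum_{b\subset G,\ b\ne a}M_b\psi(|y_a-y_b|)(q_a-q_b),\qquad a\subset G.
\]
For $y$ and $q$ we use the scalar product with weights $M_a$.

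We call a function $\cR(t,\zeta,w)$ \emph{admissible} if it is affine in $w$ and has the following property. For each compact $K\subset\Omega$ there is $t_K$ such that the coefficients of $\cR$ and their first derivatives in $\zeta$ are bounded on $[t_K,\infty)\times K$. From now on, a prime on a variable denotes the derivative in $\tau=\log t$.

\begin{lemma}\label{L4.1}
Let $\delta=\min\{p,\beta-1\}$. In the coordinates \eqref{D1}, system \eqref{B1} reads
\begin{equation}\label{D2}
\left\{\begin{aligned}
&\zeta'=\mathcal F(\zeta)+(0,0,0,0,w)+t^{-\delta}\cR_1(t,\zeta,w),\\
&w'=-t\mathcal L(\xi)w+\cR_2(t,\zeta,w),
\end{aligned}\right.
\end{equation}
where $\cR_1$ and $\cR_2$ are admissible, and
\[
\mathcal F(\zeta)=\big(u-\chi,\ 0,\ q-py,\ (1-p)q-L(y)q,\ 0\big).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

Take a solution and use the coordinates of its own type. By Theorem \ref{T3.1}, $\zeta$ eventually stays in a compact subset of $\Omega$, and $\chi$, $u$ and $\xi$ converge. By \eqref{B2} and \eqref{D2}, we have $\|w\|'\le-(ct-C)\|w\|+C$. Hence
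\begin{equation}\label{D3}
w=O(t^{-1}).
\end{equation}
In other words, $v_{ij}=O(t^{-2})$ and $x_{ij}=x_{ij}^\infty+O(t^{-1})$ inside each cluster.

Now restrict $y$ and $q$ to one family $G$, and put $z=y'$. The identity $y'=q-py$ is exact by \eqref{D1}. Eliminating $q$, we obtain
\begin{equation}\label{D4}
z'+\big(2p-1+L(y)\big)z+\nabla W(y)=\mathsf e(\tau),\qquad \mathsf e=O(e^{-\delta\tau}).
\end{equation}
Here $\nabla W(y)=pL(y)y-p(1-p)y$ is the gradient of
\[
W(y)=p\kappa\sum_{a<b}M_aM_b\,\phi(|y_a-y_b|)-\frac{p(1-p)}2\|y\|^2,\qquad\phi(r)=\int_1^rs^{1-\beta}\,ds.
\]
The function $W$ is analytic away from collisions, and its critical points are the central configurations.

\subsection{Convergence to a central configuration}
Let $C_0$ be the constant of Lemma \ref{L3.2}, and put $c_0=(C_0+1)^{-3}\min_im_i$. We fix $\beta_*\in(2,3]$ such that
\begin{equation}\label{D5}
1-\frac2{\beta_*}\le c_0.
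\end{equation}
This number depends only on $d$ and the masses. For \eqref{A1}, it depends only on $d$ and $N$.

\begin{theorem}\label{T4.1}
Let $G$ be a family with at least two clusters. Assume that $1<\beta<\beta_*$, or that $d=1$, or that $G$ has exactly two clusters. Then there is a central configuration $(A_a)$ such that, for $i\in a\subset G$,
\[
\lim_{t\to\infty}\frac{x_i-\bar x_G}{t^{p}}=A_a,\qquad\lim_{t\to\infty}\frac{v_i-\bar v_G}{t^{p-1}}=pA_a.
\]
If $d=1$, then $(A_a)$ is the only central configuration ordered like the clusters. If $G$ has two clusters, their distance is asymptotic to $\big(\frac{\beta\kappa M_G}{\beta-1}\,t\big)^{1/\beta}$.
\end{theorem}
\begin{proof}
It suffices to show that $z$ is integrable in $\tau$ and that $z$ and $\nabla W(y)$ tend to zero. The last assertion then follows from \eqref{B4}.

\medskip
\noindent$\bullet$ (Case 1): $1<\beta<\beta_*$. Put $\Gamma=2p-1+L(y)$. We claim that $\Gamma\ge c>0$ for large $\tau$. If $\beta\le2$, then $2p-1\ge0$, and the claim follows from \eqref{B2} and the boundedness of $y$. If $2<\beta<\beta_*$, we multiply positions and velocities by $\kappa^{-p}$, which reduces the problem to $\kappa=1$. Lemma \ref{L3.2} and \eqref{B2} then give $L(y)\ge c_0$ for large $\tau$, and the claim follows from \eqref{D5}.

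Following \cite{H-J}, we perturb the energy. Set
\[
\mathcal H=\tfrac12\|z\|^2+W+\eta\langle\nabla W,z\rangle+Be^{-2\delta\tau},\qquad\mathcal N=\|z\|+\|\nabla W\|+e^{-\delta\tau}.
\]
By \eqref{D4},
\begin{align*}
\mathcal H'={}&-\langle\Gamma z,z\rangle-\eta\|\nabla W\|^2-2\delta Be^{-2\delta\tau}\\
&+\eta\langle\nabla^2Wz,z\rangle-\eta\langle\nabla W,\Gamma z\rangle+\langle\mathsf e,z+\eta\nabla W\rangle.
\end{align*}
The operators $\Gamma$ and $\nabla^2W$ are bounded along the orbit. Choosing $\eta$ small and then $B$ large, we get $\mathcal H'\le-c\mathcal N^2$ for large $\tau$. Since $\mathcal H$ is bounded and $\mathcal N$ is Lipschitz, $\mathcal N\to0$. Thus $\mathcal H$ decreases strictly to a limit $W_\infty$, and $W(y)\to W_\infty$.

We use the {\L}ojasiewicz inequality \cite{L}: if $W$ is analytic near $A$, then $|W-W(A)|^{1-\theta}\le C\|\nabla W\|$ near $A$, for some $\theta\in(0,\frac12]$. The limit set of $y$ is compact, and $W=W_\infty$ on it. By a finite covering, $|W(y)-W_\infty|^{1-\theta}\le C\|\nabla W(y)\|$ for one such $\theta$ and all large $\tau$. Also $\mathcal H-W_\infty\le|W-W_\infty|+C\mathcal N^2$. Therefore $(\mathcal H-W_\infty)^{1-\theta}\le C\mathcal N$, and
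\[
-\big((\mathcal H-W_\infty)^\theta\big)'\ge c\mathcal N.
\]
Hence $\mathcal N$ is integrable.

\medskip
\noindent$\bullet$ (Case 2): $d=1$. On the line, $\nabla^2W=-(1-p)(L(y)+p)$. Let $\nu=(1-p)z-\nabla W$, which is a rescaled form of the natural velocity of \cite{H-P-Z,Z-Z}. By \eqref{D4},
\[
\nu'=(1-p)(\nu+\mathsf e),\qquad(\nabla W)'=-(L(y)+p)(\nabla W+\nu).
\]
Since $\nu$ is bounded, the first equation forces $\nu=O(e^{-\delta\tau})$. By the second, $\nabla W$ decays exponentially, and so does $z$. The configurations with a given order form a convex set on which $W$ is strictly concave. This gives the uniqueness.

\medskip
\noindent$\bullet$ (Case 3): $G=a\cup b$. The vector $\hat q=q_a-q_b$ satisfies
\[
\hat q'=\big(1-p-\kappa M_G\psi(|y_a-y_b|)\big)\hat q+O(e^{-\delta\tau}).
\]
By Theorem \ref{T3.1}(2) and \eqref{D3}, $|\hat q|\ge c$ for large $\tau$. Hence $\hat q/|\hat q|=e+O(e^{-\delta\tau})$ for a fixed unit vector $e$. Since $y'=q-py$, the components of $y$ and $q$ orthogonal to this vector decay exponentially. The remaining components satisfy \eqref{D4} with $d=1$ and a smaller $\delta>0$, so Case 2 applies.
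\end{proof}

\section{Cluster predictability for almost all data}\label{sec:5}

\subsection{A finite-time test}
The following test is of the same kind as the sufficient conditions in \cite{H-L,C-H-H-J-K}. The main point of this section is that, under \eqref{A3}, almost every solution eventually passes it.

\begin{definition}\label{D5.1}
A partition $\{S_a\}$ of the particles is \emph{certified at time $t$} if there are $R,g>0$ and unit vectors $e_{ab}$ such that, at time $t$,
\begin{equation}\label{E1}
x_{ij}\cdot e_{ab}>R,\qquad v_{ij}\cdot e_{ab}>g\qquad(i\in S_a,\ j\in S_b,\ a\ne b),
\end{equation}
and the number $\varepsilon=2\kappa D^v\Psi(R)/g$ satisfies
\begin{equation}\label{E2}
4\varepsilon<g,\qquad D^v_{S_a}+2\varepsilon<\kappa M_{S_a}\Psi(D^x_{S_a})\quad\text{for all }a.
\end{equation}
\end{definition}

These conditions are open in the state and in $\kappa$.

\begin{lemma}\label{L5.1}
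If $\{S_a\}$ is certified at time $t$, then the solution is not parabolic, its clusters are the sets $S_a$, and $|v_i^\infty-\bar v_{S_a}(t)|\le\varepsilon$ for $i\in S_a$. Conversely, if the solution is not parabolic, then its clusters are certified at all large times $t$, with $\varepsilon=O(t^{1-\beta})$.
\end{lemma}
\begin{proof}
Consider times $s\ge t$ up to which all the quantities $v_{ij}\cdot e_{ab}$ in \eqref{E1} stay at least $g/2$. Different blocks are then at distance at least $R+g(s-t)/2$. So the acceleration of a particle due to the other blocks is at most
\[
\varphi(s)=\kappa D^v(t)\,\psi\big(R+g(s-t)/2\big),\qquad\text{where}\quad\int_t^\infty\varphi=\varepsilon.
\]
By Lemma \ref{L2.1}(i), $v_{ij}\cdot e_{ab}>g-2\varepsilon>g/2$ at such times. By continuity, these bounds hold for all $s\ge t$. Thus different blocks lie in different families, and each $\bar v_{S_a}$ changes by at most $\varepsilon$. For a block $S$ with $|S|\ge2$, Lemma \ref{L2.1}(ii) gives
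\[
\frac d{ds}\big(D^v_S-\kappa M_S\Psi(D^x_S)\big)\le2\varphi.
\]
By \eqref{E2}, $\Psi(D^x_S)$ stays above a positive constant. So $S$ is a cluster.

For the converse, let $e_{ab}$ be the direction of the difference of the asymptotic velocities of $a$ and $b$. Take $g>0$ smaller than the lengths of all these differences, and $R=gt$. Then \eqref{E1} holds for large $t$, and $\varepsilon=O(t^{1-\beta})$. Since $D^v_a\to0$ and $D^x_a$ is bounded, \eqref{E2} holds as well.
\end{proof}

\subsection{Instability of parabolic motion}
\begin{lemma}\label{L5.2}
Let $\beta>1$ and $d\ge1$. The initial data of the parabolic solutions for which $\zeta$ converges form a set of Hausdorff dimension at most $2Nd-1$.
\end{lemma}
\begin{proof}
There are finitely many types, so we fix one in which some $G$ has at least two clusters. By \eqref{D2} and \eqref{D3}, the limit of $\zeta$ is a zero $\zeta_*\in\Omega$ of $\mathcal F$.

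\medskip
\noindent$\bullet$ (Step 1) We show that $\mathcal A=D\mathcal F(\zeta_*)$ has the eigenvalue $1-p$. In the family $G$, the point $\zeta_*$ has $y=A\ne0$, $q=pA$ and $L(A)A=(1-p)A$. The half-plane $y=\alpha A$, $q=\gamma A$, $\alpha>0$, with the other variables fixed, is invariant for $\mathcal F$. On it,
\[
\alpha'=\gamma-p\alpha,\qquad\gamma'=(1-p)(1-\alpha^{-\beta})\gamma.
\]
The Jacobian at $(1,p)$ is $\left(\begin{smallmatrix}-p&1\\1-p&0\end{smallmatrix}\right)$, with eigenvalues $1-p$ and $-1$.

\medskip
\noindent$\bullet$ (Step 2) We use an invariant cone, as in the proof of the stable manifold theorem. Choose $\lambda\in(0,1-p)$ that is not the real part of an eigenvalue of $\mathcal A$. Let $E=E^+\oplus E^-$ be the spectral splitting at $\lambda$. By Step 1, $E^+\ne\{0\}$. There are $\sigma>0$ and a scalar product on $E$ such that $E^+\perp E^-$ and
\[
\mathcal A\zeta\cdot\zeta\ge(\lambda+3\sigma)|\zeta|^2\ \text{ on }E^+,\qquad\mathcal A\zeta\cdot\zeta\le(\lambda-3\sigma)|\zeta|^2\ \text{ on }E^-.
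\]
Let $\mathcal B$ be an open ball around $\zeta_*$, with closure in $\Omega$, on which $|D\mathcal F-\mathcal A|\le\sigma$. For an integer $n$, let $\Sigma(\mathcal B,n)$ be the set of states at time $n$ of the solutions satisfying
\[
\zeta(t)\in\mathcal B,\qquad\|w(t)\|\le t^{-3/4}\qquad\text{for all }t\ge n.
\]
Let $(\Delta\zeta,\Delta w)$ be the difference of two such solutions. For large $n$, system \eqref{D2} gives
\begin{align*}
|\Delta\zeta'-\mathcal A\Delta\zeta|&\le2\sigma|\Delta\zeta|+C\|\Delta w\|,\\
\tfrac12(\|\Delta w\|^2)'&\le-ct\|\Delta w\|^2+Ct^{1/4}|\Delta\zeta|\,\|\Delta w\|,
\end{align*}
with constants independent of the two solutions. The factor $t^{1/4}$ comes from $t\,(\Delta\mathcal L)\,w$. Consequently, $\mathcal Q=|\Delta\zeta^+|^2-|\Delta\zeta^-|^2-\|\Delta w\|^2$ satisfies
\[
\tfrac12\mathcal Q'\ge\lambda\mathcal Q+\sigma|\Delta\zeta|^2+ct\|\Delta w\|^2-Ct^{1/4}|\Delta\zeta|\,\|\Delta w\|\ge\lambda\mathcal Q
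\]
for $t\ge n$, provided $n\ge n(\mathcal B)$. Since $\mathcal Q$ is bounded, it follows that $\mathcal Q\le0$ at $t=n$. Thus, on $\Sigma(\mathcal B,n)$, the coordinate $\zeta^+$ is a Lipschitz function of $(\zeta^-,w)$. Hence this set has dimension at most $2Nd-1$.

\medskip
\noindent$\bullet$ (Step 3) Countably many of the balls $\mathcal B$ cover the zeros of $\mathcal F$ in $\Omega$. By \eqref{D3}, each solution under consideration lies in $\Sigma(\mathcal B,n)$ at time $n$, for one of these balls and some $n\ge n(\mathcal B)$. The time-$n$ map of \eqref{B1} is a diffeomorphism of $\cO$ onto an open set, so it preserves Hausdorff dimension.
\end{proof}

\subsection{Conclusion}
\begin{theorem}\label{T5.1}
Let $\beta>1$, $d\ge1$ and $\kappa>0$.
\begin{enumerate}[(i)]
\item A datum lies outside $\cP$ if and only if some partition is certified at a finite time, and this partition is then the cluster partition. The set $\cP$ is closed in $\cO$. On $\cO\setminus\cP$, the cluster partition is locally constant and the asymptotic velocities are continuous.
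\item If $1<\beta<\beta_*$ or $d=1$, then $\cP$ has Hausdorff dimension exactly $2Nd-1$. Hence, for an open dense set of data of full measure, distinct clusters separate linearly and the clusters are determined in finite time.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{L5.1}, the openness of \eqref{E1}--\eqref{E2}, and continuous dependence on finite time intervals. For the continuity of the velocities, note that $\varepsilon$ can be taken arbitrarily small.

Under the assumption of (ii), Theorem \ref{T4.1} shows that $\zeta$ converges for every solution. So Lemma \ref{L5.2} gives the upper bound on the dimension.

For the lower bound, fix distinct positions $X$. The datum $(X,0)$ has one cluster. For large $s$, the partition into single particles is certified at time $0$ for the datum $(X,sX)$. Indeed, with $R=\frac12\min r_{ij}$ and $g=sR$, the number $\varepsilon$ does not depend on $s$. By (i), the segment joining these two data meets $\cP$, and so does every nearby translate of it. The projection of $\cP$ along this segment therefore contains an open subset of a hyperplane.
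\end{proof}

\begin{remark}
The theorems above add information on the line as well. Suppose that the critical value $\kappa_c$ of \cite[Corollary 4.1]{Z-Z} is positive. The test is open in $\kappa$, and $N_c$ changes at $\kappa_c$. So the solution with $\kappa=\kappa_c$ is parabolic. Theorem \ref{T4.1} gives its exact rate of separation and its profile, for every $\beta>1$.
\end{remark}

\section{Difference between the line and higher dimensions}\label{sec:6}

Fix the initial data and let $\kappa$ vary. By Lemma \ref{L5.1}, one cluster forms for all large $\kappa$. On the line, the couplings with this property form a half-line \cite[Corollary 4.1]{Z-Z}. In the plane, however, a fast particle can be stopped by a slow one crossing its path, and whether the two arrive together depends on $\kappa$. We use this to prescribe the cluster number.

\begin{theorem}\label{T6.1}
Let $\beta>1$ and $d\ge2$. Let $0<\kappa_1<\dots<\kappa_J$, and let $n_1,\dots,n_J$ be positive integers. There are $N$ and a nonempty open set of initial data such that, for each $j$, the solution of \eqref{A1} with $\kappa=\kappa_j$ has exactly $n_j$ clusters.
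\end{theorem}
\begin{proof}
We work in a plane with orthonormal basis $e_1,e_2$, and first use the weighted system \eqref{B1}. Let $n=\max_jn_j$ and $\mathcal I=\{(k,j):n_j\le k\le n\}$. For small $\mu>0$, the ensemble consists of
\begin{itemize}
\item \emph{projectiles} $P_1,\dots,P_n$, each of mass $\mu^2$;
\item \emph{interceptors} $I_{kj}$, $(k,j)\in\mathcal I$, each of mass $\mu$;
\item an \emph{anchor} with the remaining mass, initially at rest at the origin.
\end{itemize}
For $\kappa=\kappa_j$, the projectiles with $k<n_j$ will escape, and each other $P_k$ will be stopped by $I_{kj}$. The parameters $\Lambda,T,\omega,\eta,\mu$ below are chosen in this order.

\medskip
\noindent$\bullet$ (Step 1: reference motions) By the reference motion of a projectile or interceptor we mean the solution of
\begin{equation}\label{F1}
\ddot x=-\kappa\psi(|x|)\dot x
\end{equation}
with the same initial data. It follows a straight line. Set
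\[
F_k(\sigma)=\int_0^\sigma(k^2+s^2)^{-\beta/2}\,ds,\qquad s_k=k\big(1+\kappa_JF_1(\infty)\big).
\]
The projectile $P_k$ starts at $(0,k)$ with velocity $s_ke_1$. For $\kappa\le\kappa_J$, its reference abscissa $\sigma_k$ satisfies
\begin{equation}\label{F2}
\dot\sigma_k=s_k-\kappa F_k(\sigma_k)\in[s_{k-1}+1,\,s_k],\qquad s_0=0.
\end{equation}
Let $\Lambda_j=\Lambda+j$, and let $t_{kj}(\kappa)\le\Lambda_J$ be the time at which $\sigma_k=\Lambda_j$. Then
\begin{equation}\label{F3}
\lim_{\Lambda\to\infty}\frac{t_{kj}(\kappa)}\Lambda=\frac1{s_k-\kappa F_k(\infty)},
\end{equation}
and this limit is injective in $\kappa$.

The initial data of $I_{kj}$ depend on a parameter $b_{kj}$. We define them by requiring that its reference motion for $\kappa=\kappa_j$ has position $(\Lambda_j,k+b_{kj})$ and velocity $\omega e_2$ at time $t_{kj}(\kappa_j)$. On this vertical line $\psi\le\Lambda^{-\beta}$, and $\Lambda^{-\beta}\Lambda_J\to0$ as $\Lambda\to\infty$. So, for every $\kappa\le\kappa_J$, its reference speed on $[0,\Lambda_J]$ is $\omega(1+o(1))$, uniformly in $\omega>0$ and $b_{kj}$. Its reference height at time $t_{kj}(\kappa_l)$, for $\kappa=\kappa_l$, is therefore
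\[
k+b_{kj}+\omega\big(t_{kj}(\kappa_l)-t_{kj}(\kappa_j)+o(\Lambda)\big).
\]
By \eqref{F3}, we can fix $\Lambda$ so that the initial speeds of the interceptors are at most $2\omega$, and so that the following holds:
\begin{equation}\label{F4}
\begin{gathered}
\text{if $\kappa=\kappa_l$, $l\ne j$ and $|b_{kj}|\le\omega$,}\\
\text{the reference motions of $P_k$ and $I_{kj}$ never meet.}
\end{gathered}
\end{equation}

Let $D_0=\Lambda_J+n+3$. Fix $T>2\Lambda_J+2$, and then $\omega$, such that
\begin{equation}\label{F5}
8\kappa_Js_n\Psi(T/2)<\tfrac18\min\{1,\kappa_1\Psi(D_0)\},\quad 8\omega<\tfrac14\kappa_1\Psi(D_0),\quad\omega T\le\tfrac1{50}.
\end{equation}
The parameter $b=(b_{kj})$ ranges over the cube $[-\eta^{3/2},\eta^{3/2}]^{\mathcal I}$, where $\eta>0$ is small and $\eta^{3/2}\le\omega$. All estimates below are uniform in $b$.

\medskip
\noindent$\bullet$ (Step 2: comparison with the true motion) Let $\kappa=\kappa_j$. By Lemma \ref{L2.1}(i), all speeds are at most $s_n$, and all vertical velocities lie in $[0,2\omega]$. We call $P_k$ together with its interceptors $I_{kl}$ the $k$-th \emph{lane}. On $[0,T]$, this lane stays within $\frac1{10}$ of height $k$, and the anchor stays within $\frac1{10}$ of height $0$. Hence the position and velocity of the anchor are $O(\mu)$. Every other particle obeys \eqref{F1}, up to an error $O(\mu)$ and the interactions within its lane. These interactions are also $O(\mu)$ as long as the particles of the lane stay a fixed distance apart.

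By \eqref{F4}, Gronwall's inequality and a continuity argument, the positions and velocities in the $k$-th lane differ from the reference ones by $O(\mu)$ on the following intervals:
\[
[0,T]\quad\text{if }k<n_j,\qquad\quad[0,\,t_{kj}(\kappa_j)-\eta^{3/2}]\quad\text{if }k\ge n_j.
\]
Here the constant may depend on $\eta$.

\medskip
\noindent$\bullet$ (Step 3: the encounters) Let $\kappa=\kappa_j$ and $k\ge n_j$. Put
\[
\bar t=t_{kj}(\kappa_j),\quad t_0=\bar t-\eta^{3/2},\quad t_1=\bar t+\eta,\quad v_*=\dot\sigma_k(\bar t)e_1-\omega e_2.
\]
Let $x$ be the position of $P_k$ relative to $I_{kj}$. In this step, $\mu$ is small in terms of $\eta$, and the implied constants are independent of $\eta$ and $\mu$. By Step 2,
\[
x(t_0)=-b_{kj}e_2-\eta^{3/2}v_*+O(\eta^2),\qquad\dot x(t_0)=v_*+O(\eta).
\]
On $[t_0,t_1]$, all distances other than $|x|$ are at least $\frac12$. Hence $\ddot x=-a(t)\dot x+O(1)$, with $a=\kappa_j(\mu+\mu^2)\psi(|x|)\ge0$. Set $\theta(t)=\exp(-\int_{t_0}^ta)$ and $\Theta(t)=\int_{t_0}^t\theta$. Then
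\begin{equation}\label{F6}
\dot x=\theta v_*+O(\eta)\qquad\text{on }[t_0,t_1].
\end{equation}
Writing $x=-\alpha v_*-\gamma e_2$, we obtain
\begin{equation}\label{F7}
\alpha=\eta^{3/2}-\Theta+O(\eta^2),\qquad\gamma=b_{kj}+O(\eta^2).
\end{equation}

There are no collisions, so the curve $(\alpha,\gamma)$ avoids the origin. Also $\alpha(t_0)>0$. Let $\vartheta_{kj}(b)$ be the value at $t_1$ of its continuous polar angle, starting in $(-\frac\pi2,\frac\pi2)$. This is a continuous function on the cube. If $b_{kj}=\pm\eta^{3/2}$, then $\pm\gamma>0$ throughout $[t_0,t_1]$, so $\pm\vartheta_{kj}(b)>0$.

The Poincar\'e--Miranda theorem \cite{M} states that a continuous map from an $m$-dimensional cube to $\bbr^m$ has a zero if each component has opposite signs on the corresponding pair of faces. We may thus fix $b$ with $\vartheta_{kj}(b)=0$ for all $(k,j)\in\mathcal I$ at once. Then $\alpha(t_1)>0$, so $\Theta(t_1)\le2\eta^{3/2}$ by \eqref{F7}. Since $\theta$ is nonincreasing, $\theta(t_1)\le2\eta^{1/2}$. By \eqref{F6},
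\[
\dot x(t_1)=O(\eta^{1/2}).
\]

The mass ratio of $P_k$ to $I_{kj}$ is $\mu$. So their center of mass has speed at most $2\omega+O(\eta)$ at time $t_0$, and its acceleration on $[t_0,t_1]$ is $O(1)$. The same is true of the other interceptors in the lane. For small $\eta$, all speeds in the lane are therefore at most $3\omega$ at time $t_1$. Neither the friction in \eqref{F1} nor the interactions within the lane increase the largest speed. For small $\mu$, the speeds in the lane thus remain at most $4\omega$ on $[t_1,T]$.

\medskip
\noindent$\bullet$ (Step 4: certification) Let $\kappa=\kappa_j$. Consider the partition into the $n_j-1$ singletons $\{P_k\}$, $k<n_j$, and the set $S$ of all other particles. At time $T$, the abscissas in $S$ are at most $\Lambda_J+1$, the speeds in $S$ are at most $4\omega$, and
\[
D^x_S\le D_0,\qquad D^v_S\le8\omega,\qquad M_S\ge\tfrac12.
\]
By \eqref{F2} and Step 2, condition \eqref{E1} holds with $e_{ab}=\pm e_1$, $R=T/2$ and $g=\frac12$. Since $D^v\le2s_n$, we have $\varepsilon\le8\kappa_Js_n\Psi(T/2)$. So \eqref{F5} gives \eqref{E2}, and this partition into $n_j$ blocks is certified at time $T$.

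\medskip
\noindent$\bullet$ (Step 5: equal masses) Take $1/\mu$ to be an integer, and let $N=\mu^{-2}$. Replace each particle of mass $m$ by a packet of $Nm$ particles of mass $1/N$. They are given its initial velocity and are placed at distinct points within distance $\varrho$ of its initial position.

By \eqref{B3}, uniformly in time as $\varrho\to0$, each packet has diameter $O(\varrho)$, and different packets stay a fixed distance apart. For a packet $S'$ with at least two particles, Lemma \ref{L2.1}(ii) gives $\dot D^v_{S'}\le-c\varrho^{-\beta}D^v_{S'}+C$. Hence $D^v_{S'}=O(\varrho^\beta)$. The centers of the packets therefore solve the weighted system up to an error $O(\varrho)$. By Gronwall's inequality, they converge on $[0,T]$, together with their velocities, to the weighted solution.

For small $\varrho$, the $J$ partitions induced by those of Step 4 are thus certified for \eqref{A1}. They remain certified for all nearby data in $\bbr^{2Nd}$, and Lemma \ref{L5.1} completes the proof.
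\end{proof}

Letting $n_j$ alternate between $1$ and $2$, we obtain the answer to (Q3).

\begin{corollary}\label{C6.1}
Let $\beta>1$, $d\ge2$ and $m\ge1$. There are $N$ and a nonempty open set of initial data for which $\{\kappa>0:N_c=1\}$ has at least $m$ connected components. For $m\ge2$, no critical coupling strength separates mono-cluster from multi-cluster formation for these data.
\end{corollary}

\section{Summary}\label{sec:7}

For the short range singular C-S model in $\bbr^d$, relative distances have only three orders of growth, namely $1$, $t^{1/\beta}$ and $t$. When $1<\beta<\beta_*$, a range that always contains $(1,2]$, or when $d=1$, the intermediate motions converge to central configurations and their data have codimension one. All other data have a stable cluster structure that can be identified in finite time. In this sense the predictability found in \cite{Z-Z} survives in higher dimensions. The critical coupling strength does not survive, for any $\beta>1$.

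For $d\ge2$ and $\beta\ge\beta_*$, we have not proved that a family of three or more clusters has a limiting shape. The obstacle is that the damping $2p-1+L(y)$ in \eqref{D4} is no longer known to be positive. Since Lemma \ref{L5.2} holds for all $\beta>1$, a proof of this convergence would extend Theorem \ref{T5.1}(ii) to the whole short range regime.

\appendix
\section{Proof of Lemma \ref{L4.1}}\label{app}

From \eqref{D1} we have $\chi'=u-\chi$, $y'=q-py$ and $\xi'=w$. For $i\in a\subset G$ we also have
\begin{equation}\label{G1}
\begin{gathered}
u_G'=t\,\dot{\bar v}_G,\qquad q_a'=(1-p)q_a+t^{2-p}(\dot{\bar v}_a-\dot{\bar v}_G),\\
w_i'=w_i+t^2(\dot v_i-\dot{\bar v}_a).
\end{gathered}
\end{equation}
Write $\dot v_i=\kappa\sum_{j\ne i}m_jF(x_{ji},v_{ji})$ with $F(x,v)=\psi(|x|)v$. The map $F$ is smooth for $x\ne0$, homogeneous of degree $-\beta$ in $x$, and linear in $v$. In particular, all the terms below are affine in $w$. The letter $\cR$ stands for admissible functions. We distinguish three kinds of pairs.

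\medskip
\noindent$\diamond$ (Case 1): $j\in a$. Then $F(x_{ji},v_{ji})=t^{-1}F(\xi_j-\xi_i,w_j-w_i)$. These terms cancel in $\dot{\bar v}_a$ and in $\dot{\bar v}_G$. They contribute exactly $-t(\mathcal L(\xi)w)_i$ to $w_i'$.

\medskip
\noindent$\diamond$ (Case 2): $j\in b\subset G$ with $b\ne a$. Since $p\beta=1$, Taylor's formula gives
\begin{align*}
F(x_{ji},v_{ji})&=t^{p-2}F\big(y_b-y_a+t^{-p}(\xi_j-\xi_i),\ q_b-q_a+t^{-p}(w_j-w_i)\big)\\
&=t^{p-2}F(y_b-y_a,q_b-q_a)+t^{-2}\cR.
\end{align*}
These terms cancel in $\dot{\bar v}_G$, and they contribute $-(L(y)q)_a+t^{-p}\cR$ to $q_a'$. The leading part is the same for all $i\in a$, so their contribution to $w_i'$ is admissible.

\medskip
\noindent$\diamond$ (Case 3): $j\in H\ne G$. Then
\[
F(x_{ji},v_{ji})=t^{-\beta}F\Big(\frac{x_j}t-\chi_G-t^{p-1}y_a-\frac{\xi_i}t,\ v_j-u_G-t^{p-1}q_a-\frac{w_i}t\Big).
\]
The first argument tends to $\chi_H-\chi_G\ne0$, uniformly on compact subsets of $\Omega$. So this term is $t^{-\beta}\cR$. It changes by $t^{-\beta+p-1}\cR$ when $i$ is replaced by another particle of $G$, and by $t^{-\beta-1}\cR$ when $i$ is replaced by another particle of $a$. By \eqref{G1}, it contributes $t^{1-\beta}\cR$ to each of $u_G'$, $q_a'$ and $w_i'$.

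\medskip
Adding the three contributions, and including the term $w_i$ of \eqref{G1} in $\cR_2$, we obtain \eqref{D2}. \qed

\end{document}
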